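\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\con}{\mathfrak c}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\bE}{\mathbb E}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[Universal $\aleph$-injectivity]{The three space problem for universally $\aleph$-injective Banach spaces}
\author{Claude}
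\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that universal $\aleph$-injectivity is a three space property if and only if $\aleph$ is a strong limit cardinal. For $\aleph=\aleph_1$ there is a counterexample of the form $0\to\ell_\infty/c_0\to X\to\ell_\infty\to 0$.
\end{abstract}

\maketitle

\section{Introduction}

Definitions and the results we quote are collected in Section \ref{prelim}. A Banach space $E$ is universally $\aleph$-injective if every $E$-valued operator defined on a space of density less than $\aleph$ extends to every superspace. For $\aleph=\aleph_1$ one speaks of universally separably injective spaces; the standard example that is not injective is $\ell_\infty/c_0$. Our subject is the following question of Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno \cite[Section 2]{aleph}; see also \cite[Chapter 6]{book}.

\begin{problem}\label{problem}
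Let $\aleph$ be an uncountable cardinal and let
\[0\To Y\To X\To Z\To 0\]
be an exact sequence in which $Y$ and $Z$ are universally $\aleph$-injective. Must $X$ be universally $\aleph$-injective?
\end{problem}

A positive answer for $\aleph=\aleph_1$ was claimed in \cite{sep} and later withdrawn. In \cite[Theorem 1]{corr} the same authors proved that under the continuum hypothesis the answer for $\aleph_1$ is negative. They also showed, again under CH, that $\Ext(Z,\ell_\infty/c_0)\neq0$ when $Z$ is $c_0(\con)$, $\ell_\infty$ or $\ell_\infty/c_0$. Cabello S\'anchez, Avil\'es, Borodulin-Nadzieja, Chodounsk\'y and Guzm\'an \cite{chains} obtained the case $Z=c_0(\con)$ from a weaker assumption, the existence of a splitting chain in $\cP(\omega)$. They proved, however, that this assumption is independent of ZFC, and they left open whether such twisted sums exist in ZFC. To our knowledge, no ZFC counterexample to Problem \ref{problem} was known for any $\aleph$.

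We solve Problem \ref{problem} for all cardinals, without additional axioms: the answer is positive exactly when $\aleph$ is a strong limit cardinal (Theorem \ref{all}). The positive half is a simple observation, and the work lies in the counterexamples. For $\aleph=\aleph_1$ we construct a twisted sum of $\ell_\infty/c_0$ and $\ell_\infty$ which is not universally separably injective and is not a quotient of any space of continuous functions on a compactum (Theorem \ref{main}). It follows that the three statements about $\Ext(Z,\ell_\infty/c_0)$ above are theorems of ZFC (Corollary \ref{ext}), which also answers the question from \cite{chains}.

\section{Preliminaries}\label{prelim}

Banach spaces are real, operators are linear and bounded, and compact spaces are Hausdorff and nonempty. We write $\omega^\ast=\beta\omega\sm\omega$, so that $C(\omega^\ast)=\ell_\infty/c_0$.

\subsection{Twisted sums}
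A \emph{twisted sum} of $Y$ and $Z$ is the middle space of an exact sequence of Banach spaces
\[0\To Y\To X\overset{q}{\To} Z\To 0.\]
The sequence \emph{splits} if some operator is a right inverse of $q$, and $\Ext(Z,Y)=0$ means that all such sequences split. A property is a \emph{three space property} if it always passes from $Y$ and $Z$ to $X$. For a fixed Banach space $Z_0$, the long homology sequence shows that the condition $\Ext(Z_0,\,\cdot\,)=0$ is a three space property; see \cite[Section 2]{aleph}.

\subsection{Injectivity}
Let $\aleph$ be an uncountable cardinal. A Banach space $E$ is \emph{$\aleph$-injective} if every operator $Y\to E$ extends to $Z$ whenever $Y\sub Z$ and $\dens Z<\aleph$. It is \emph{universally $\aleph$-injective} if this holds whenever $\dens Y<\aleph$. It is \emph{universally $(1,\aleph)$-injective} if, in addition, the extension can be chosen with the same norm. The first two properties pass to complemented subspaces and to direct sums of two spaces, and $\ell_\infty(\Gamma)$ has all three for every $\aleph$. We need the following results.

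\begin{theorem}\label{known}\leavevmode
\begin{enumerate}[(a)]
\item {\rm \cite[Proposition 2.1]{aleph}} A space $E$ is $\aleph$-injective if and only if $\Ext(Z,E)=0$ for every $Z$ with $\dens Z<\aleph$.
\item {\rm \cite[Section 4]{sep}} The space $\ell_\infty/c_0$ is universally separably injective.
\item {\rm \cite[Proposition 1.2]{Ro70}} If $\kappa$ is infinite and an operator defined on $\ell_\infty(\kappa)$ is an isomorphism on $c_0(\kappa)$, then it is an isomorphism on $\ell_\infty(\Gamma)$ for some $\Gamma\sub\kappa$ with $|\Gamma|=\kappa$.
\end{enumerate}
\end{theorem}

\subsection{Measures}
For a compact space $\Delta$ we identify $C(\Delta)^\ast$ with the space $M(\Delta)$ of signed Radon measures. In particular, functionals on $\ell_\infty(\Gamma)$ are measures on $\beta\Gamma$, and subsets of $\Gamma$ are treated as clopen subsets of $\beta\Gamma$. The measure with density $h$ with respect to $\mu$ is denoted by $h\mu$.

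\begin{lemma}\label{bessel}
Let $\mu\in M(\Delta)$ be positive, and let $r_t:\Delta\to\{-1,1\}$, $t\in T$, be continuous functions that are pairwise orthogonal in $L_2(\mu)$.
\begin{enumerate}[(a)]
\item For every $h\in L_1(\mu)$ the family $\left(\int hr_t\,{\rm d}\mu\right)_{t\in T}$ belongs to $c_0(T)$.
\item If $\mu$ is a probability, then the measures $r_t\mu$ have norm one and form a relatively weakly compact subset of $M(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Bessel's inequality for $h\in L_2(\mu)$, and then by approximation for $h\in L_1(\mu)$. For (b), note that $|r_t\mu|=\mu$ and that all the measures $r_t\mu$ lie in the image of the unit ball of $L_2(\mu)$ under the operator $h\mapsto h\mu$.
\end{proof}

The next lemma is the obstruction behind all our examples. Its proof compares two measures with their midpoint; midpoints of functionals were used in \cite{PS} to show that certain twisted sums are not isomorphic to spaces of continuous functions. The function $\Phi$ below is the classical area functional, cf.\ \cite{GS}.

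\begin{lemma}\label{midpoint}
Let $\cW\sub M(\Delta)$ be a nonempty relatively weakly compact set with $\inf_{\nu\in\cW}\|\nu\|>0$. Let $K$ be compact, and let $\vf:K\to M(\Delta)$ be bounded and $weak^\ast$ continuous. Then there is a nonempty open set $O\sub K$ such that $\vf(a)-\vf(b)\notin\cW$ for all $a,b\in O$.
\end{lemma}

\begin{proof}
Fix $c,M>0$ such that $\|\nu\|\ge 2c$ for $\nu\in\cW$ and $\|\vf(a)\|\le M$ for $a\in K$. By the Bartle--Dunford--Schwartz theorem (see \cite[IV.9.2]{DS} and its proof), $\cW$ is uniformly absolutely continuous with respect to some probability $m\in M(\Delta)$. Choose $\delta>0$ so that $m(A)<\delta$ implies $|\nu|(A)<c$ for every $\nu\in\cW$. If $\nu=gm\in\cW$, then $|\nu|(\{|g|\ge c\})\ge 2c-c=c$, and therefore
\begin{equation}\label{spread}
m(\{|g|\ge c\})\ge\delta.
\end{equation}

For $\psi\in M(\Delta)$ with Lebesgue decomposition $\psi=hm+\sigma$, where $\sigma\perp m$, put
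\[\Phi(\psi)=\int\sqrt{1+h^2}\;{\rm d}m+\|\sigma\|.\]
This is the total variation of the measure $(m,\psi)$ with values in the Euclidean plane. Hence, by the Riesz theorem,
\begin{equation}\label{dual}
\Phi(\psi)=\sup\{m(f_1)+\psi(f_2): f_1,f_2\in C(\Delta),\ f_1^2+f_2^2\le1\}.
\end{equation}
Consider the continuous function
\[d(u,v)=\tfrac12\sqrt{1+(u+v)^2}+\tfrac12\sqrt{1+(u-v)^2}-\sqrt{1+u^2}.\]
It is even and convex in $v$, so it is nondecreasing in $|v|$. It vanishes for $v=0$ and is positive otherwise. Thus
\[\eta=\frac\delta2\,\min\{d(u,c/2): |u|\le 2M/\delta\}>0.\]
Let $\psi=hm+\sigma$ have norm at most $M$, and let $\nu=gm\in\cW$. Since $m(\{|h|>2M/\delta\})\le\delta/2$, it follows from \eqref{spread} that the inequalities $|h|\le 2M/\delta$ and $|g|\ge c$ hold together on a set of measure at least $\delta/2$. Consequently,
\begin{equation}\label{gain}
\tfrac12\Phi(\psi+\nu/2)+\tfrac12\Phi(\psi-\nu/2)-\Phi(\psi)=\int d(h,g/2)\;{\rm d}m\ge\eta.
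\end{equation}

Let $s=\sup_{a\in K}\Phi(\vf(a))$; note that $s\le 1+M$. By \eqref{dual} there are $f_1,f_2\in C(\Delta)$ with $f_1^2+f_2^2\le 1$ for which the open set
\[O=\{a\in K: m(f_1)+\vf(a)(f_2)>s-\eta\}\]
is nonempty. For $a,b\in O$, the midpoint $\psi=\frac12(\vf(a)+\vf(b))$ satisfies $\Phi(\psi)>s-\eta$, again by \eqref{dual}. If $\vf(a)-\vf(b)$ belonged to $\cW$, then \eqref{gain} would give
\[s\ge\tfrac12\Phi(\vf(a))+\tfrac12\Phi(\vf(b))\ge\Phi(\psi)+\eta>s,\]
which is absurd.
\end{proof}

\section{The construction --- A system of cuts}\label{cuts}

Our twisted sums consist of functions that are allowed to jump across prescribed nowhere dense sets. Spaces of this kind go back to \cite{Am64} and \cite{AL}, and they are used in \cite[Section 3]{chains}. We impose no order on the sets involved, and this allows us to dispense with splitting chains.

\begin{definition}
A \emph{cut} of a compact space $L$ is a pair $(A^0,A^1)$ of closed subsets of $L$, each equal to the closure of the complement of the other, whose \emph{boundary} $H=A^0\cap A^1$ is nonempty.

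A \emph{system of cuts} is a family $(A^0_t,A^1_t)_{t\in T}$ of cuts whose boundaries $H_t$ are pairwise disjoint and have dense union. A set $T'\sub T$ is \emph{large} if $\bigcup_{t\in T'}H_t$ is still dense in $L$.
\end{definition}

Note that the two parts of a cut cover $L$, and that its boundary is nowhere dense.

\begin{lemma}\label{remainder}
The space $\omega^\ast$ has a system of cuts indexed by a set $T$ such that $|T|\le\con$ and every co-countable subset of $T$ is large.
\end{lemma}

\begin{proof}
We use the well-known fact that every nonempty $G_\delta$ subset of $\omega^\ast$ has nonempty interior; see \cite{vM}.

Let $U$ be the union of an infinite sequence of pairwise disjoint nonempty clopen sets. By compactness, $U$ is not closed. The closed $G_\delta$ set $\omega^\ast\sm U$ is the closure of its interior, by the fact above. So $(\omega^\ast\sm U,\overline U)$ is a cut with boundary $\overline U\sm U$.

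There are at most $\con$ cuts of this form. Take a maximal family of them with pairwise disjoint boundaries. If a nonempty clopen set missed all these boundaries, we could enlarge the family by choosing $U$ inside that set. Hence the family is a system of cuts.

Finally, let $T_0\sub T$ be countable and let $G$ be nonempty and open. The $G_\delta$ set $G\sm\bigcup_{t\in T_0}H_t$ is nonempty by the Baire theorem. Its interior is therefore nonempty and meets some $H_t$, necessarily with $t\notin T_0$. Thus $T\sm T_0$ is large.
\end{proof}

For the rest of this section, fix a compact space $L$ with a system of cuts $(A^0_t,A^1_t)_{t\in T}$. Consider the compact space
\[K=\{(x,e)\in L\times\{0,1\}^T: x\in A_t^{e(t)}\text{ for every }t\in T\}\]
and the projection $\pi$ of $K$ onto $L$. If $x$ lies in no boundary, then $\pi^{-1}(x)$ is a singleton. If $x\in H_t$, then $\pi^{-1}(x)$ consists of two points which differ only in the value of $e(t)$. We call them $x^0$ and $x^1$, according to this value.

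\begin{lemma}\label{split}\leavevmode
\begin{enumerate}[(a)]
\item Every nonempty open set $O\sub K$ contains $\pi^{-1}(G)$ for some nonempty open $G\sub L$.
\item For every $a\in c_0(T)$ there is $w\in C(K)$ such that $w(x^1)-w(x^0)=a(t)$ whenever $t\in T$ and $x\in H_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $(x,e)\in O$. There are an open set $G_0\ni x$ and a finite set $F\sub T$ such that $O$ contains every $(y,e')\in K$ with $y\in G_0$ and $e'|F=e|F$. The open set
\[G=G_0\sm\bigcup_{t\in F}A_t^{1-e(t)}\]
satisfies $\pi^{-1}(G)\sub O$. Since the boundaries are disjoint, $x$ belongs to at most one of the removed sets. If it does belong to $A_t^{1-e(t)}$, it still lies in $A_t^{e(t)}$, which is the closure of the complement of that set. In either case $G\ne\emptyset$.

(b) Suppose first that $a$ has finite support $F$. Choose continuous functions $g_t:L\to[0,1]$, $t\in F$, with pairwise disjoint supports and $g_t=1$ on $H_t$. Then
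\[w(x,e)=\sum_{t\in F}a(t)g_t(x)e(t)\]
has the required jumps, and $\|w\|\le\|a\|$. An arbitrary $a\in c_0(T)$ is the sum of an absolutely convergent series of finitely supported vectors, and we add up the corresponding functions.
\end{proof}

Now let $Z$ be a Banach space and let $V:Z\to c_0(T)$ be an operator, written as $Vz=(\nu_t(z))_{t\in T}$ with $\nu_t\in Z^\ast$. Define $X_V$ to be the closed subspace of $C(K)\oplus_\infty Z$ consisting of the pairs $(w,z)$ such that
\[w(x^1)-w(x^0)=\nu_t(z)\quad\text{for all } t\in T,\ x\in H_t.\]
The operator $q(w,z)=z$ maps $X_V$ onto $Z$, by Lemma \ref{split}(b). Its kernel consists of the pairs $(w,0)$ with $w$ constant on the fibres of $\pi$, that is, with $w=g\circ\pi$ for some $g\in C(L)$. So we have an exact sequence
\begin{equation}\label{XV}
0\To C(L)\To X_V\overset{q}{\To} Z\To0.
\end{equation}
It is the pull-back, along $V$, of the sequence given by the identity of $c_0(T)$. Our operators $V$ will factor through a Hilbert space, a device used in \cite{CC04} to twist $c_0$ with $\ell_\infty$.

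\begin{proposition}\label{key}
Suppose that $\{\nu_t:t\in T\}$ is relatively weakly compact in $Z^\ast$. Then for every compact space $\Delta$, every operator $S:C(\Delta)\to X_V$ and every large set $T'\sub T$ we have
\[\inf_{t\in T'}\|(qS)^\ast\nu_t\|=0.\]
\end{proposition}

\begin{proof}
Write $Sf=(S_1f,qSf)$, where $S_1:C(\Delta)\to C(K)$. The map $\vf(a)=S_1^\ast\delta_a$ from $K$ to $M(\Delta)$ is bounded and $weak^\ast$ continuous. By the definition of $X_V$,
\[\vf(x^1)-\vf(x^0)=(qS)^\ast\nu_t\quad\text{for } x\in H_t.\]
If the infimum is positive, then Lemma \ref{midpoint} applies to $\vf$ and the relatively weakly compact set $\cW=\{(qS)^\ast\nu_t:t\in T'\}$. Let $O$ be the resulting open set, and take $G$ from Lemma \ref{split}(a). As $T'$ is large, there are $t\in T'$ and $x\in G\cap H_t$. Then $x^0,x^1\in O$ and $\vf(x^1)-\vf(x^0)\in\cW$, a contradiction.
\end{proof}

\section{The construction --- A twisted sum of $\ell_\infty/c_0$ and $\ell_\infty$}

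We shall apply Proposition \ref{key} to $L=\omega^\ast$ and $Z=\ell_\infty$. We need functionals $\nu_t$ such that, for every operator $U$ on $\ell_\infty$ which is the identity on $c_0$, the norms $\|U^\ast\nu_t\|$ are bounded away from zero outside a countable set of indices.

For $k\in\omega$ let $\Omega_k$ be the finite set of all functions $\{0,1\}^k\to\{-1,1\}$, and let $\Omega$ be the disjoint union of the sets $\Omega_k$. As $\Omega$ is countable, $\ell_\infty(\Omega)$ is isometric to $\ell_\infty$. For $t\in\{0,1\}^\omega$ define $r_t\in\ell_\infty(\Omega)$ by
\[r_t(y)=y(t|k)\quad\text{for } y\in\Omega_k.\]
Let $\bE:\ell_\infty(\Omega)\to\ell_\infty$ be the averaging operator
\[(\bE f)(k)=\frac1{|\Omega_k|}\sum_{y\in\Omega_k}f(y).\]
We have $\bE(r_sr_t)(k)=0$ as soon as $s|k\neq t|k$. Hence:
\begin{itemize}
\item[$(*)$] if $m$ is a positive functional on $\ell_\infty$ vanishing on $c_0$, then the functions $r_t$ are pairwise orthogonal with respect to the measure $m\circ\bE$.
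\end{itemize}
Fix a nonprincipal ultrafilter $p$ on $\omega$ and put
\[\mu(f)=\lim_{k\to p}(\bE f)(k),\qquad \nu_t=r_t\mu.\]
Thus $\mu$ is a probability, and all the functionals $\nu_t$ vanish on $c_0(\Omega)$.

\begin{lemma}\label{small}
Let $(\lambda_n)_{n\in\omega}$ be a sequence of functionals on $\ell_\infty(\Omega)$ vanishing on $c_0(\Omega)$, and let $\eps>0$. There are a set $B\sub\Omega$ with $\mu(B)\ge1-\eps$ and a countable set $T_0\sub\{0,1\}^\omega$ such that
\[|\lambda_n(1_Br_t)|\le\eps\quad\text{for all } n\in\omega \text{ and } t\notin T_0.\]
\end{lemma}

\begin{proof}
For $I\sub\omega$ write $\Omega_I=\bigcup_{k\in I}\Omega_k$. The formula $m_n(I)=|\lambda_n|(\Omega_I)$ defines a positive functional on $\ell_\infty$. It vanishes on $c_0$, because $|\lambda_n|$ vanishes on finite subsets of $\Omega$. Put $\mu_n=m_n\circ\bE$ and take the Lebesgue decomposition on $\beta\Omega$,
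\[\lambda_n=h_n\mu_n+\sigma_n,\qquad \sigma_n\perp\mu_n.\]
Note that $|\sigma_n|\le|\lambda_n|$.

Let $\delta_n=2^{-n-1}\eps$. Since $\sigma_n$ and $\mu_n$ are mutually singular Radon measures on a zero-dimensional space, there is $D_n\sub\Omega$ such that
\[\mu_n(D_n)\le\delta_n^2,\qquad |\sigma_n|(\Omega\sm D_n)\le\delta_n.\]
We shrink $D_n$ so that it becomes small in every block. Put
\[I_n=\{k: (\bE1_{D_n})(k)>\delta_n\},\qquad D_n'=D_n\sm\Omega_{I_n}.\]
Then $(\bE1_{D_n'})(k)\le\delta_n$ for all $k$. Moreover, $\delta_n m_n(I_n)\le\mu_n(D_n)\le\delta_n^2$, so
\[|\sigma_n|(\Omega\sm D_n')\le|\sigma_n|(\Omega\sm D_n)+m_n(I_n)\le2\delta_n\le\eps.\]

Let $B=\Omega\sm\bigcup_nD_n'$. For every $k$ we have $(\bE1_B)(k)\ge1-\sum_n\delta_n=1-\eps$, and hence $\mu(B)\ge1-\eps$. Also, $|\sigma_n|(B)\le\eps$ for every $n$.

By $(*)$ and Lemma \ref{bessel}(a), the set $T_0$ of those $t$ for which $\int1_Bh_nr_t\,{\rm d}\mu_n\ne0$ for some $n$ is countable. For $t\notin T_0$ we get $|\lambda_n(1_Br_t)|=|\sigma_n(1_Br_t)|\le\eps$.
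\end{proof}

\begin{theorem}\label{main}
There is an exact sequence
\[0\To\ell_\infty/c_0\To X\To\ell_\infty\To0\]
such that
\begin{enumerate}[(i)]
\item some isometric embedding $c_0\to X$ has no extension to an operator $\ell_\infty\to X$;
\item $X$ is not a quotient of $C(\Delta)$ for any compact space $\Delta$.
\end{enumerate}
In particular, universal separable injectivity is not a three space property.
\end{theorem}

\begin{proof}
Take the system of cuts of $\omega^\ast$ given by Lemma \ref{remainder}. We may assume that $T\sub\{0,1\}^\omega$. By $(*)$ and Lemma \ref{bessel}, the formula $Vf=(\nu_t(f))_{t\in T}$ defines an operator $V:\ell_\infty(\Omega)\to c_0(T)$, and the functionals $\nu_t$ have norm one and form a relatively weakly compact set. Let $X=X_V$, with the exact sequence \eqref{XV}.

(i) Since $V$ vanishes on $c_0(\Omega)$, the map $f\mapsto(0,f)$ embeds $c_0(\Omega)$ isometrically into $X$. Suppose that it extends to an operator $S:\ell_\infty(\Omega)\to X$. Then $U=qS$ is the identity on $c_0(\Omega)$, so the countably many functionals
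\[\lambda_y(f)=(Uf-f)(y),\qquad y\in\Omega,\]
vanish on $c_0(\Omega)$. Apply Lemma \ref{small} to them with $\eps=1/4$, and put $f_t=1_Br_t$. For $t\in T\sm T_0$ we have $\|Uf_t-f_t\|\le1/4$, and therefore
\[\|U^\ast\nu_t\|\ge\nu_t(Uf_t)\ge\nu_t(f_t)-\tfrac14=\mu(B)-\tfrac14\ge\tfrac12.\]
The set $T\sm T_0$ is large, so this contradicts Proposition \ref{key} with $\Delta=\beta\Omega$.

(ii) If $S:C(\Delta)\to X$ were onto, then $qS$ would be onto and $(qS)^\ast$ would be bounded below. As $\|\nu_t\|=1$, this contradicts Proposition \ref{key} with $T'=T$.

The last assertion follows from (i) and Theorem \ref{known}(b).
\end{proof}

\begin{corollary}\label{ext}
If $Z$ is one of the spaces $c_0(\con)$, $\ell_\infty$, $\ell_\infty/c_0$, then $\Ext(Z,\ell_\infty/c_0)\ne0$. Moreover, some twisted sum of $\ell_\infty/c_0$ with itself is not universally separably injective.
\end{corollary}

\begin{proof}
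The sequence of Theorem \ref{main} does not split, because $\ell_\infty/c_0\oplus\ell_\infty$ is universally separably injective. This settles the case $Z=\ell_\infty$.

Consider the sequence \eqref{XV} given by the same system of cuts and the identity of $c_0(T)$. If $a\mapsto(Ra,a)$ were a right inverse of its quotient map, then $f\mapsto(RVf,f)$ would split the sequence of Theorem \ref{main}. Hence $\Ext(c_0(T),\ell_\infty/c_0)\ne0$. This settles the case $Z=c_0(\con)$, since $c_0(T)$ is complemented in $c_0(\con)$.

Finally, $\ell_\infty$ is injective and embeds into $\ell_\infty/c_0$, so $\ell_\infty/c_0$ is isomorphic to $\ell_\infty\oplus Y$ for some $Y$. Then $X\oplus Y$ is a twisted sum of $\ell_\infty/c_0$ with itself. It contains $X$ as a complemented subspace, so it is not universally separably injective. In particular, the corresponding sequence does not split.
\end{proof}

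Equivalently, $\Ext^2(Z,c_0)\neq0$ for these three spaces, a statement recorded under CH in \cite[Section 4]{CCG}.

\section{Twisted sums of universally $\aleph$-injective spaces}

To treat larger cardinals we replace $\omega^\ast$ by a compact space that has a small system of cuts although its function space is highly injective.

\begin{lemma}\label{tree}
For every regular uncountable cardinal $\theta$ there is a compact space $L$ with a system of cuts of cardinality $\theta$ such that $C(L)$ is universally $(1,\theta)$-injective.
\end{lemma}

\begin{proof}
Let $T=\theta^{<\omega}$ be the set of finite sequences in $\theta$, and let $T_\beta=\beta^{<\omega}$ for $\beta<\theta$. Denote by $\rho_\beta(t)$ the longest initial segment of $t$ that belongs to $T_\beta$. The family
\[\fB_\beta=\{\rho_\beta^{-1}(A):A\sub T_\beta\}\]
is an algebra of subsets of $T$. It is closed under arbitrary unions and isomorphic to $\cP(T_\beta)$. For $\beta\le\gamma$ we have $\rho_\beta=\rho_\beta\circ\rho_\gamma$, so $\fB_\beta\sub\fB_\gamma$. Let $L$ be the Stone space of $\fB=\bigcup_{\beta<\theta}\fB_\beta$.

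The characteristic functions of the members of $\fB_\beta$ span a closed subspace $E_\beta$ of $C(L)$ isometric to $\ell_\infty(T_\beta)$. Since $\theta$ is regular and uncountable, every subspace of $C(L)$ of density less than $\theta$ lies in some $E_\beta$. Hence $C(L)$ is universally $(1,\theta)$-injective.

Write $[t]$ for the set of all sequences in $T$ having $t$ as an initial segment. If $t\in T_\beta$, then $[t]\in\fB_\beta$. These sets separate the points of $T$, so we may regard $T$ as a dense subset of $L$. The clopen subsets of $L$ are then the closures of the members of $\fB$. For $t\in T_\beta$ and $\alpha\ge\beta$, the map $\rho_\beta$ is constantly equal to $t$ on $\{t\}\cup[t^\frown\alpha]$. This gives:
\begin{itemize}
\item[$(**)$] if $t\in T_\beta$, $B\in\fB_\beta$ and $\alpha\ge\beta$, then $[t^\frown\alpha]$ is contained in $B$ when $t\in B$, and is disjoint from $B$ when $t\notin B$.
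\end{itemize}
In particular, the points $t^\frown\alpha$ converge to $t$ as $\alpha\to\theta$.

Fix $I\sub\theta$ such that both $I$ and $\theta\sm I$ are unbounded. For $t\in T$ put
\[N_t=\bigcup_{\alpha\in I}[t^\frown\alpha],\qquad A_t^1=\overline{N_t},\qquad A_t^0=\overline{T\sm N_t}.\]
The sets $A^0_t$ and $A^1_t$ cover $L$, and $t$ is an accumulation point of both.

Let $x\in L$ be different from $t$. Choose $B\in\fB$ with $x\in\overline B$ and $t\notin B$, and then $\beta$ with $t\in T_\beta$ and $B\in\fB_\beta$. By $(**)$,
\[B\cap N_t=B\cap\bigcup_{\alpha\in I\cap\beta}[t^\frown\alpha]\in\fB_\beta.\]
Thus $x$ lies in one of the clopen sets $\overline{B\cap N_t}$ and $\overline{B\sm N_t}$. The first of them misses $A^0_t$, and the second misses $A^1_t$.

We have shown that $A_t^0\cap A_t^1=\{t\}$. So the complement of $A^i_t$ is $A^{1-i}_t\sm\{t\}$, whose closure is $A^{1-i}_t$. Hence $(A_t^0,A_t^1)$ is a cut with boundary $\{t\}$. These cuts form a system because $T$ is dense in $L$, and $|T|=\theta$.
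\end{proof}

In the next proof the role of Lemma \ref{small} is taken over by an $\ell_\infty$-sum of pull-backs. The idea of amplifying a nontrivial twisted sum with $\ell_\infty$ into a counterexample to Problem \ref{problem} comes from the study of the case $\aleph=\aleph_1$ in \cite{book,corr}.

\begin{theorem}\label{higher}
Let $\kappa$ be an infinite cardinal and let $\theta$ be a regular cardinal with $\kappa<\theta\le2^\kappa$. There is an exact sequence
\[0\To E\To X\overset{Q}{\To}\ell_\infty(\kappa)\To0\]
in which $E$ is universally $(1,\theta)$-injective and
\begin{enumerate}[(i)]
\item $Q$ is not an isomorphism on any copy of $\ell_\infty(\kappa)$;
\item $X$ is not universally $\kappa^+$-injective.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $L$ and its system of cuts, indexed by $T$, from Lemma \ref{tree}. By Hausdorff's theorem, $\kappa$ has an independent family of $2^\kappa$ subsets. As $|T|\le2^\kappa$, there is a continuous surjection
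\[(r_t)_{t\in T}:\beta\kappa\to\{-1,1\}^T.\]
Choose a probability $\mu\in M(\beta\kappa)$ whose image is the Haar measure. The functions $r_t$ are then orthonormal in $L_2(\mu)$. By Lemma \ref{bessel}, the norm-one functionals $\nu_t=r_t\mu$ define an operator $V:\ell_\infty(\kappa)\to c_0(T)$ to which Proposition \ref{key} applies. Therefore the sequence
\begin{equation}\label{basic}
0\To C(L)\To X_V\overset{q}{\To}\ell_\infty(\kappa)\To0
\end{equation}
does not split.

Let $\Gamma$ be the set of all operators on $\ell_\infty(\kappa)$ of norm at most one. Define $X$ to be the closed subspace of $\ell_\infty(\Gamma,X_V)\oplus_\infty\ell_\infty(\kappa)$ consisting of the pairs $\left((x_P)_{P\in\Gamma},z\right)$ such that
\[qx_P=Pz\quad\text{for every } P\in\Gamma,\]
and let $Q$ send such a pair to $z$. By the open mapping theorem applied to $q$, the operator $Q$ is onto. Its kernel is $E=\ell_\infty(\Gamma,C(L))$. This space is universally $(1,\theta)$-injective, since operators into it can be extended coordinatewise with the same norm.

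(i) Suppose that $S:\ell_\infty(\kappa)\to X$ is an operator for which $QS$ is an isomorphic embedding. Since $\ell_\infty(\kappa)$ is injective, $QS$ has a left inverse. So there are $P\in\Gamma$ and $c>0$ with $PQSf=cf$ for all $f$. Let $S_P:\ell_\infty(\kappa)\to X_V$ be the $P$-th coordinate of $S$. Then $qS_P=PQS$, so $c^{-1}S_P$ splits \eqref{basic}, a contradiction.

(ii) We have $\dens c_0(\kappa)=\kappa<\theta$, so $\Ext(c_0(\kappa),E)=0$ by Theorem \ref{known}(a). Applying this to $Q^{-1}(c_0(\kappa))$, we get an operator $S_0:c_0(\kappa)\to X$ with $QS_0f=f$ for $f\in c_0(\kappa)$. If $X$ were universally $\kappa^+$-injective, then $S_0$ would extend to an operator $S:\ell_\infty(\kappa)\to X$. By Theorem \ref{known}(c), $QS$ would be an isomorphism on a copy of $\ell_\infty(\kappa)$, contrary to (i).
\end{proof}

Recall that $\aleph$ is a \emph{strong limit} cardinal if $2^\kappa<\aleph$ for every $\kappa<\aleph$.

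\begin{theorem}\label{all}
For an uncountable cardinal $\aleph$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\aleph$ is a strong limit cardinal;
\item every $\aleph$-injective space is universally $\aleph$-injective;
\item there is a class $\mathcal Z$ of Banach spaces such that a space $E$ is universally $\aleph$-injective if and only if $\Ext(Z,E)=0$ for all $Z\in\mathcal Z$;
\item universal $\aleph$-injectivity is a three space property.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $E$ be $\aleph$-injective, let $Y\sub Z$ with $\dens Y<\aleph$, and let $R:Y\to E$ be an operator. There is an isometric embedding $j:Y\to\ell_\infty(\kappa)$ for some infinite $\kappa<\aleph$. Since $\dens\ell_\infty(\kappa)=2^\kappa<\aleph$, there is $R':\ell_\infty(\kappa)\to E$ with $R'j=R$. Extend $j$ to $j':Z\to\ell_\infty(\kappa)$. Then $R'j'$ extends $R$.

(ii)$\Rightarrow$(iii). By Theorem \ref{known}(a), we can take the class of all spaces of density less than $\aleph$.

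(iii)$\Rightarrow$(iv). Each condition $\Ext(Z,\,\cdot\,)=0$ is a three space property.

(iv)$\Rightarrow$(i). Suppose that $\aleph$ is not a strong limit cardinal, and fix an infinite $\kappa<\aleph$ with $2^\kappa\ge\aleph$. If $\aleph$ is regular, put $\theta=\aleph$. If $\aleph$ is singular, increase $\kappa$ so that $\operatorname{cf}\aleph\le\kappa<\aleph$. K\"onig's theorem gives $\operatorname{cf}(2^\kappa)>\kappa$, so $2^\kappa\neq\aleph$, and we put $\theta=\aleph^+$.

In both cases $\theta$ is regular and $\kappa<\aleph\le\theta\le2^\kappa$. The outer spaces of the sequence in Theorem \ref{higher} are universally $\aleph$-injective. The middle space is not, because $\kappa^+\le\aleph$.
\end{proof}

We end with two questions that our method does not answer. Theorem \ref{main}(ii) shows that the twisted sum constructed there is far from being a space of continuous functions, and we do not know whether there is, in ZFC, a counterexample to Problem \ref{problem} for $\aleph=\aleph_1$ in which all three spaces are of the form $C(\Delta)$. Nor does Corollary \ref{ext} decide whether ZFC yields an uncomplemented copy of $\ell_\infty/c_0$ inside $\ell_\infty/c_0$ itself; see \cite[Problem 7.8]{KR}.

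\begin{thebibliography}{99}

\bibitem{AL} I.\ Aharoni and J.\ Lindenstrauss, \emph{Uniform equivalence between Banach spaces}, Bull.\ Amer.\ Math.\ Soc.\ 84 (1978), 281--283.

\bibitem{Am64} D.\ Amir, \emph{Projections onto continuous function spaces}, Proc.\ Amer.\ Math.\ Soc.\ 15 (1964), 396--402.

\bibitem{sep} A.\ Avil\'es, F.\ Cabello S\'anchez, J.M.F.\ Castillo, M.\ Gonz\'alez and Y.\ Moreno, \emph{On separably injective Banach spaces}, Adv.\ Math.\ 234 (2013), 192--216; arXiv:1103.6064.

\bibitem{aleph} A.\ Avil\'es, F.\ Cabello S\'anchez, J.M.F.\ Castillo, M.\ Gonz\'alez and Y.\ Moreno, \emph{$\aleph$-injective Banach spaces and $\aleph$-projective compacta}, Rev.\ Mat.\ Iberoam.\ 31 (2015), 575--600; numbering as in arXiv:1406.6733.

\bibitem{book} A.\ Avil\'es, F.\ Cabello S\'anchez, J.M.F.\ Castillo, M.\ Gonz\'alez and Y.\ Moreno, \emph{Separably injective Banach spaces}, Lecture Notes in Mathematics 2132, Springer (2016).

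\bibitem{corr} A.\ Avil\'es, F.\ Cabello S\'anchez, J.M.F.\ Castillo, M.\ Gonz\'alez and Y.\ Moreno, \emph{Corrigendum to ``On separably injective Banach spaces''}, Adv.\ Math.\ 318 (2017), 737--747.

\bibitem{chains} F.\ Cabello S\'anchez, A.\ Avil\'es, P.\ Borodulin-Nadzieja, D.\ Chodounsk\'y and O.\ Guzm\'an, \emph{Splitting chains, tunnels and twisted sums}, Israel J.\ Math.\ 241 (2021); arXiv:1907.09743.

\bibitem{CC04} F.\ Cabello S\'anchez and J.M.F.\ Castillo, \emph{Uniform boundedness and twisted sums of Banach spaces}, Houston J.\ Math.\ 30 (2004), 523--536.

\bibitem{CCG} F.\ Cabello S\'anchez, J.M.F.\ Castillo and R.\ Garc\'{\i}a, \emph{Homological dimensions of Banach spaces}, Sb.\ Math.\ 212 (2021); arXiv:1908.06526.

\bibitem{DS} N.\ Dunford and J.T.\ Schwartz, \emph{Linear operators, Part I}, Interscience, New York (1958).

\bibitem{GS} C.\ Goffman and J.\ Serrin, \emph{Sublinear functions of measures and variational integrals}, Duke Math.\ J.\ 31 (1964), 159--178.

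\bibitem{KR} P.\ Koszmider and C.\ Rodr\'{\i}guez-Porras, \emph{On automorphisms of the Banach space $\ell_\infty/c_0$}, Fund.\ Math.\ 235 (2016); arXiv:1501.03466.

\bibitem{vM} J.\ van Mill, \emph{An introduction to $\beta\omega$}, in: Handbook of set-theoretic topology, 503--567, North-Holland, Amsterdam (1984).

\bibitem{PS} G.\ Plebanek and A.\ Salguero Alarc\'on, \emph{On the three space property for $C(K)$-spaces}, J.\ Funct.\ Anal.\ 281 (2021), 109193.

\bibitem{Ro70} H.P.\ Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math.\ 37 (1970), 13--36.

\end{thebibliography}
\end{document}
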